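# Even and odd growth of Ext over graded complete intersections: a short proof and a sharp correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jorgensen, Şega and Thompson state that the even and odd Hilbert polynomials of Ext over a graded complete intersection have the same degree and leading coefficient when the complexity is large relative to the dimensions of the modules. We give a one-page argument that evaluates a single Hilbert series in two ways. It proves equality of the degrees in full generality. It proves equality of the leading coefficients when the defining relations have equal degrees or the complexity is maximal. This restriction cannot be removed, because the original statement is false: we exhibit a module of length 16 for which the lengths of Ext are 5, 6, 5, 6, …, and give counterexamples for every other ratio of relation degrees and every non-maximal positive complexity.

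## 1. Introduction

Let $k$ be a field and let $Q=k[x_1,\dots,x_\nu]$, with variables of positive degree. Let $R=Q/(f_1,\dots,f_c)$, where the $f_j\in(x_1,\dots,x_\nu)^2$ form a homogeneous regular sequence, and put $e_j=\deg f_j$.

Let $M,N$ be finitely generated graded $R$-modules and put $E^i=\operatorname{Ext}^i_R(M,N)$. Assume that there is an integer $\ell\ge0$ such that $E^i$ has finite length for all $i>\ell$. For large even $i$ and large odd $i$, the length $\dim_kE^i$ is given by polynomials $P_{\rm even}(i)$ and $P_{\rm odd}(i)$. We exclude the trivial case in which both are zero. The *complexity* of the pair is
$$r=1+\max\{\deg P_{\rm even},\deg P_{\rm odd}\}.$$

Let $p_0$ and $p_1$ be the coefficients of $i^{r-1}$ in $P_{\rm even}$ and $P_{\rm odd}$. The two polynomials have the same degree and leading coefficient exactly when $p_0=p_1$. Write $H_L(t)$ for the Hilbert series of a module $L$, and set
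$$\phi(t)=\frac{H_M(t^{-1})H_N(t)}{H_R(t^{-1})},\qquad \rho(t)=\sum_{i=0}^{\ell}(-1)^iH_{E^i}(t)-\phi(t).$$

### Previous work

The equality $p_0=p_1$ is known for $N=k$; see Avramov [Av, Theorem 9.2.1]. The main theorem of Jorgensen, Şega and Thompson, and the criterion from which they deduce it, read as follows.

**Statement 1** [JST, Theorem 1]. *One has $p_0=p_1$ whenever*
$$r>\max\{\dim R/(\operatorname{ann}M+\operatorname{ann}N),\ \dim M+\dim N-\dim R\}.\tag{$*$}$$

**Statement 2** [JST, Theorem 2]. *(a) The pole of $\rho$ at $t=1$ has order at most $r$. (b) It has order less than $r$ if and only if $p_0=p_1$.*

Condition $(*)$ holds in particular when $r>\min\{\dim M,\dim N\}$.

The argument in [JST] is the only one I know for these statements. It enlarges the field, chooses a superficial cohomology operator by primary decomposition, and builds a module of smaller complexity as a pushout of syzygies. It then follows $\rho$ through this construction and inducts on $r$, using [ABS, Theorem 1] in the base case.

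### What is new

Statements 1 and 2(b) cannot be proved as printed, because they are false. We give a direct proof of a corrected version and show that the correction is necessary.

For $J\subseteq\{1,\dots,c\}$ put $e_J=\prod_{j\in J}e_j$. Let $e_{\min}$ and $e_{\max}$ be the least and greatest values of $e_J$ over subsets with $|J|=r$. Thus $e_{\min}=e_{\max}$ exactly when $e_1=\dots=e_c$ or $r=c$.

**Theorem A.**

1. *There are numbers $\varepsilon_0,\varepsilon_1\in[e_{\min},e_{\max}]$ such that*
$$\lim_{t\to1}(t-1)^r\rho(t)=2^{r-1}(r-1)!\left(\frac{p_1}{\varepsilon_1}-\frac{p_0}{\varepsilon_0}\right).\tag{1}$$
*In particular, Statement 2(a) always holds.*
2. *If $(*)$ holds, then $P_{\rm even}$ and $P_{\rm odd}$ have the same degree, and*
$$e_{\min}/e_{\max}\le p_0/p_1\le e_{\max}/e_{\min}.$$
3. *If $e_1=\dots=e_c$ or $r=c$, then Statements 1 and 2 hold as written.*

**Theorem B.** *Let $k$ be any field.*

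1. *Let $R=k[x,y,z,w]/(xy,zw)$, where $x,y,z,w$ have degrees $5,11,3,5$, and let $M=R/(x,z)$. There is a graded $R$-module $N$ of length $16$ with*
$$\dim_kE^{2i}=5,\qquad \dim_kE^{2i+1}=6\qquad\text{for all } i\ge0.$$
*Statements 1 and 2(b) fail for this pair. They also fail over a standard graded ring.*
2. *Let $e_1,\dots,e_c$ be positive integers, not all equal, and let $1\le r<c$. Then Statement 1 has a counterexample of complexity $r$ whose relation degrees are proportional to $e_1,\dots,e_c$.*

So the hypothesis of Theorem A(3) is the weakest possible condition on $r$ and the ratio $e_1:\dots:e_c$. Our proof also covers every individual pair for which the induction of [JST] can be carried out (§5.1).

The proof of Theorem A needs no field extension, superficial element, pushout or induction on complexity. It uses no result of [JST] or [ABS]. Its inputs are the Hilbert–Serre theorem and the Eisenbud–Shamash resolution. The latter is a standard way to prove Gulliksen's finiteness theorem [Gu], which is needed even to define the two polynomials.

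**Sources of ideas.** Moore, Piepmeyer, Spiroff and Walker [MPSW, §3] specialize a two-variable series for Tor in two ways to compute the coefficient of $i^{c-1}$. That corresponds to the case $r=c$. We reach all $r$ by writing the series as a sum without cancellation, which is the numerical form of a Stanley decomposition. Identity (2) below extends [ABS, Theorem 1], over complete intersections, to pairs with infinitely many nonzero Ext modules. The shape of the module in Theorem B is modelled on the example of Dutta, Hochster and McLaughlin [DHM]; see also [Ma, §2].

## 2. Proof of Theorem A

Let $k[\chi]=k[\chi_1,\dots,\chi_c]$, where $\chi_j$ has cohomological degree $2$ and internal degree $-e_j$. Put $S=Q\otimes_kk[\chi]$. For a finitely generated bigraded $S$-module $X$, write
$$H_X(s,t)=\sum_{i,n}\dim_k(X^i_n)\,s^it^n,$$
where $i$ is the cohomological degree. We use two standard facts.

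**Hilbert–Serre.** The series $H_X(s,t)$ is a Laurent polynomial divided by $\prod_i(1-t^{\deg x_i})\prod_j(1-s^2t^{-e_j})$. In particular, $H_X(-1,t)$ is a well-defined rational function of $t$. For a nonzero finitely generated graded $Q$-module $L$, the pole of $H_L(t)$ at $t=1$ has order $\dim L$.

**Eisenbud–Shamash** [Ei, §7]. Let $F$ be a finite graded free resolution of $M$ over $Q$, and let $\Gamma$ be the graded $k$-dual of $k[\chi]$. There are $Q$-linear endomorphisms $\sigma_\alpha$ of $F$, for $\alpha\in\mathbb N^c$, of homological degree $2|\alpha|-1$, such that $\Gamma\otimes_kF\otimes_QR$ with differential $\sum_\alpha\chi^\alpha\otimes\sigma_\alpha\otimes1$ is a free resolution of $M$ over $R$. The $\sigma_\alpha$ are constructed by successive liftings, so they can be chosen homogeneous of internal degree $\sum_j\alpha_je_j$.

Apply $\operatorname{Hom}_R(-,N)$ to this resolution. It follows that $E=\bigoplus_iE^i$ is the cohomology of the finitely generated $S$-module
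$$C=k[\chi]\otimes_k\operatorname{Hom}_Q(F,N)$$
under an $S$-linear differential of bidegree $(1,0)$. Hence $E$ and its submodule $T=\bigoplus_{i>\ell}E^i$ are finitely generated over $S$.

**Step 1: an Euler characteristic.** Let $B\subseteq C$ be the image of the differential. Then $H_C=H_E+(1+s^{-1})H_B$, and therefore
$$H_E(-1,t)=H_C(-1,t)=\frac{1}{\prod_j(1-t^{-e_j})}\cdot\frac{H_M(t^{-1})}{H_Q(t^{-1})}\,H_N(t)=\phi(t).\tag{2}$$
Here we used $\sum_i(-1)^iH_{F_i}=H_M$ and $H_R=H_Q\prod_j(1-t^{e_j})$. By the definition of $\rho$, this says
$$\rho(t)=-H_T(-1,t).\tag{3}$$

**Step 2: a sum without cancellation.** The finitely many homogeneous generators of $T$ lie in modules of finite length. So a power of $(x_1,\dots,x_\nu)$ kills $T$, and $T$ is finitely generated over $k[\chi]$.

We claim that the series of any finitely generated bigraded $k[\chi]$-module $X$ is a finite sum, with repetitions allowed, of terms
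$$\frac{s^at^b}{\prod_{j\in J}(1-s^2t^{-e_j})},\qquad J\subseteq\{1,\dots,c\}.\tag{4}$$
This is clear for $c=0$. For $c>0$, let $X'$ be the submodule of elements killed by a power of $\chi_c$, and put $U=X/X'$. Then $\chi_c^nX'=0$ for some $n$, and $\chi_c$ is injective on $U$. Thus
$$H_X=\sum_{i=0}^{n-1}H_{\chi_c^iX'/\chi_c^{i+1}X'}+\frac{H_{U/\chi_cU}}{1-s^2t^{-e_c}}.$$
The modules on the right are finitely generated over $k[\chi_1,\dots,\chi_{c-1}]$, so the claim follows by induction on $c$.

**Step 3: two evaluations.** Write $H_T$ as a sum of terms (4).

First put $t=1$. A term with $J=\varnothing$ contributes nothing to $\dim_kE^i$ for large $i$. A term with $|J|=q\ge1$ contributes only when $i\equiv a\pmod 2$, and for large such $i$ it contributes
$$\binom{(i-a)/2+q-1}{q-1}=\frac{i^{q-1}}{2^{q-1}(q-1)!}+\text{lower terms}.$$
So $r$ is the largest $|J|$ that occurs. Moreover, for $\mu\in\{0,1\}$, the number of terms with $|J|=r$ and $a\equiv\mu\pmod 2$ is $2^{r-1}(r-1)!\,p_\mu$. Let $\varepsilon_\mu$ be the harmonic mean of the numbers $e_J$ over these terms. If there are no such terms, put $\varepsilon_\mu=e_{\min}$.

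Now put $s=-1$ instead, multiply by $(t-1)^r$, and let $t\to1$. Since $(t-1)/(1-t^{-e})\to1/e$, the term (4) tends to $(-1)^a/e_J$ if $|J|=r$, and to $0$ otherwise. Summing and using (3) gives (1).

**Conclusion.** At $t=1$, each $H_{E^i}$ has a pole of order at most $\dim R/(\operatorname{ann}M+\operatorname{ann}N)$, because both annihilators kill $E^i$. The function $\phi$ has a pole of order $\dim M+\dim N-\dim R$, where a negative order means a zero.

Under $(*)$, the limit in (1) is therefore $0$, so $p_0/\varepsilon_0=p_1/\varepsilon_1$. Since $p_0$ and $p_1$ are not both zero, both are nonzero and $p_0/p_1=\varepsilon_0/\varepsilon_1$. This proves part 2. If $e_{\min}=e_{\max}$, then $\varepsilon_0=\varepsilon_1$, so part 3 follows from parts 1 and 2. ∎

## 3. The counterexample: proof of Theorem B(1)

### The module

Let $A=k[x,z]$, with $\deg x=5$ and $\deg z=3$. As an $A$-module, let
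$$N=\frac{(x,z)^3}{(x^4,z^4)}\ \oplus\ \frac{A}{(x,z)^2}\,a\ \oplus\ \frac{A}{(x,z)^2}\,b,\qquad \deg a=15,\quad \deg b=17.$$
Its length is $10+3+3=16$. The first summand has generators $g_i=x^iz^{3-i}$ for $0\le i\le3$, and its socle is spanned by $v=x^3z^3$. The socle of $N$ over $A$ has basis $v,xa,za,xb,zb$, in degrees $24,20,18,22,20$.

Let $y$ and $w$ act $k$-linearly, by zero on $(x,z)N$ and as follows on the generators.

| generator | $g_0$ | $g_1$ | $g_2$ | $g_3$ | $a$ | $b$ |
|---|---|---|---|---|---|---|
| degree | 9 | 11 | 13 | 15 | 15 | 17 |
| image under $y$ | $xa$ | $xb$ | $v$ | $0$ | $0$ | $0$ |
| image under $w$ | $0$ | $0$ | $za$ | $zb$ | $xa$ | $xb$ |

The operators $y$ and $w$ are homogeneous of degrees $11$ and $5$. They kill $(x,z)N$ and take values in the socle, which lies in $(x,z)N$. So any composite of two of the four operators is zero if it involves $y$ or $w$. Hence the four operators commute, $xy$ and $zw$ act as zero, and $N$ is a graded $R$-module.

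### A small complex computing Ext

Resolve $k[x,y]/(x)$ over $k[x,y]/(xy)$ by the alternating maps $x,y,x,\dots$. Resolve $k[z,w]/(z)$ over $k[z,w]/(zw)$ by $z,w,z,\dots$. The tensor product of these complexes over $k$ resolves $M$ over $R$.

Thus $E$ is the cohomology of a double complex with a copy of $N$ at each position $(p,q)\in\mathbb N^2$. The horizontal map leaving $(p,q)$ is $x$ for even $p$ and $y$ for odd $p$. The vertical map is $(-1)^pz$ for even $q$ and $(-1)^pw$ for odd $q$.

Let $\chi_1$ and $\chi_2$ denote the shifts by $(2,0)$ and $(0,2)$. They have internal degrees $-16$ and $-8$. The total complex is $K\otimes_kk[\chi_1,\chi_2]$, where $K^0=N$, $K^1=N^2$ and $K^2=N$. Its differential is $\partial+\delta$, where
$$\begin{array}{lll}
\text{on }K^0:&\partial n=(xn,zn),&\delta n=0,\\
\text{on }K^1:&\partial(n_1,n_2)=xn_2-zn_1,\quad&\delta(n_1,n_2)=\chi_1yn_1+\chi_2wn_2,\\
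\text{on }K^2:&\partial n=0,&\delta n=(-\chi_2wn,\ \chi_1yn).
\end{array}$$
Here $(K,\partial)$ is the Koszul complex of $x,z$ on $N$. Put $V^q=H^q(K,\partial)$.

Filter the total complex by powers of $(\chi_1,\chi_2)$. The filtration is finite in each cohomological degree, and the first page of its spectral sequence is
$$0\to V^2\otimes k[\chi]\xrightarrow{\ \delta\ }V^1\otimes k[\chi]\xrightarrow{\ \delta\ }V^0\otimes k[\chi]\to0.\tag{5}$$
The differential on page $j$ lowers the Koszul degree by $2j-1$, so it vanishes for $j\ge2$. Hence $E$ is isomorphic, as a bigraded vector space, to the cohomology of (5).

### The computation

The space $V^0$ is the socle, with basis $v,xa,za,xb,zb$. The space $V^2=N/(x,z)N$ has basis $g_0,g_1,g_2,g_3,a,b$. Since $K$ has Euler characteristic zero, $\dim_kV^1=11$.

Put $g_{-1}=g_4=0$, and consider the eleven cycles
$$\gamma_i=(g_i,g_{i-1})\quad(0\le i\le4),$$
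$$(0,xa),\quad(za,0),\quad(xa,0),\quad(0,xb),\quad(zb,0),\quad(xb,0).\tag{6}$$
Their classes are independent, as we check on each $A$-summand of $N$. In the first summand, boundaries have both entries in $(x,z)N$. In the other two, the boundaries are the scalar multiples of $(xa,za)$ and of $(xb,zb)$. So these classes form a basis of $V^1$.

The map $\delta$ kills the six classes (6). On the other five, the table gives
$$\delta\gamma_0=\chi_1\,xa,\quad\delta\gamma_1=\chi_1\,xb,\quad\delta\gamma_2=\chi_1\,v,\quad\delta\gamma_3=\chi_2\,za,\quad\delta\gamma_4=\chi_2\,zb.$$
On $V^2$ it gives
$$\begin{array}{lll}
\delta g_0=\chi_1(0,xa),&\quad\delta g_2=-\chi_2(za,0),&\quad\delta a=-\chi_2(xa,0),\\
\delta g_1=\chi_1(0,xb),&\quad\delta g_3=-\chi_2(zb,0),&\quad\delta b=-\chi_2(xb,0).
\end{array}$$
For $\delta g_2$ we used that $(0,v)=\partial(x^3z^2)$ is zero in $V^1$.

So (5) is a direct sum of eleven two-term complexes $k[\chi]\xrightarrow{\pm\chi_j}k[\chi]$. Each of these maps is injective, and its cokernel is a polynomial ring in one variable of cohomological degree $2$. Five of the cokernels are generated in cohomological degree $0$, and six in degree $1$. Therefore
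$$\dim_kE^{2i}=5,\qquad\dim_kE^{2i+1}=6\qquad(i\ge0).$$

Here $r=1$, $\dim N=0$ and $\dim M=\dim R=2$. So $(*)$ reads $1>0$, and $\rho$ has no pole at $t=1$. Nevertheless $p_0=5\ne6=p_1$. This contradicts Statements 1 and 2(b).

For a standard graded example, send $x,y,z,w$ to $X^5,Y^{11},Z^3,W^5$, where the new variables have degree $1$. The ring
$$R'=k[X,Y,Z,W]/(X^5Y^{11},\,Z^3W^5)$$
is graded free over $R$ of rank $825$. Base change to $R'$ preserves Krull dimensions and multiplies each $\dim_kE^i$ by $825$. ∎

### Where the earlier argument fails

Lemma 3.2 of [JST] asserts that, for infinite $k$, some *bihomogeneous* operator of cohomological degree $2$ is injective on $E^i$ for all large $i$. The prime avoidance argument given there produces an operator of cohomological degree $2$. When the $e_j$ differ, that operator need not be homogeneous for the internal grading.

In our example no bihomogeneous choice exists. It would give homogeneous bijections $E^{2i}\to E^{2i+2}$ for large $i$. The difference between the top and bottom internal degrees of $E^{2i}$ would then be eventually constant. But the nonzero classes $\chi_2^iv$ and $\chi_1^iza$ have internal degrees $24-8i$ and $18-16i$.

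## 4. Sharpness: proof of Theorem B(2)

### Codimension two

Fix distinct positive integers $m,n$, and put $h=2(m+n+1)$ and $\theta=2(n-m)$. Section 3 is the case $m=1$, $n=2$, up to a shift of $N$. Grade $R=k[x,y,z,w]/(xy,zw)$ by
$$\deg x=2n+1,\quad\deg z=2m+1,\quad\deg y=\deg(x^{n-1}z^n),\quad\deg w=\deg(x^mz^{m-1}).$$
The relations have degrees $nh$ and $mh$. Also $\deg x-\deg z=\theta$ and $\deg y-\deg w=(m+n)\theta$.

Let $M=R/(x,z)$, and let $N$ be the direct sum of the following modules over $A=k[x,z]$.

- For each $0\le\alpha<m$, take a copy of $(x,z)^{2n-1}/(x^{2n},z^{2n})$. It has generators $g_{\alpha,i}=x^iz^{2n-1-i}$ for $0\le i<2n$, and socle generator $v_\alpha=x^{n-1}z^ng_{\alpha,n}$.
- For each $0\le\beta<n$, take a copy of $A/(x,z)^{2m}$ with generator $a_\beta$. Its socle has basis $u_{\beta,j}=x^jz^{2m-1-j}a_\beta$ for $0\le j<2m$.

Shift the summands so that $\deg g_{\alpha,i}=(\alpha+i)\theta$ and $\deg u_{\beta,j}=\deg w+(n+\beta+j)\theta$. Define
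$$yg_{\alpha,\beta}=u_{\beta,m+\alpha},\qquad yg_{\alpha,n}=v_\alpha,\qquad wg_{\alpha,n+\beta}=u_{\beta,\alpha},\qquad wa_\beta=u_{\beta,m}.$$
Let all other values of $y$ and $w$ on the monomial basis be zero. These rules are homogeneous. As in Section 3, they make $N$ an $R$-module, and (5) computes $E$.

Now $\dim_k V^0=2mn+m$ and $\dim_k V^2=2mn+n$. Put $g_{\alpha,-1}=g_{\alpha,2n}=0$. A basis of $V^1$ is given by
$$\gamma_{\alpha,i}=(g_{\alpha,i},g_{\alpha,i-1})\ \ (0\le i\le2n),\qquad(u_{\beta,j},0)\ \ (0\le j\le m),\qquad(0,u_{\beta,j})\ \ (m\le j<2m).$$
Indeed, their number is $\dim_k V^0+\dim_k V^2$. The $\gamma_{\alpha,i}$ are independent as before. The others are independent because, in the summand $Aa_\beta$, the boundaries with both entries in the socle are spanned by the pairs $(u_{\beta,j+1},u_{\beta,j})$ with $0\le j\le 2m-2$.

The map $\delta$ kills the last two families. Since $(0,v_\alpha)$ is a boundary, its remaining values are
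$$\delta\gamma_{\alpha,\beta}=\chi_1u_{\beta,m+\alpha},\qquad\delta\gamma_{\alpha,n}=\chi_1v_\alpha,\qquad\delta\gamma_{\alpha,n+1+\beta}=\chi_2u_{\beta,\alpha},$$
$$\delta g_{\alpha,\beta}=\chi_1(0,u_{\beta,m+\alpha}),\qquad\delta g_{\alpha,n+\beta}=-\chi_2(u_{\beta,\alpha},0),\qquad\delta a_\beta=-\chi_2(u_{\beta,m},0).$$
Again (5) splits into two-term complexes $k[\chi]\xrightarrow{\pm\chi_j}k[\chi]$. Hence $\dim_kE^{2i}=2mn+m$ and $\dim_kE^{2i+1}=2mn+n$ for all $i\ge0$.

### The general case

Reorder the given integers so that $e_1\ne e_2$, and take $n=e_1$ and $m=e_2$ above. For $3\le j\le c$, let $R_j=k[x_j,y_j]/(x_jy_j)$, graded so that the relation has degree $he_j$.

Choose $r-1$ of these $c-2$ indices. For each chosen index take the pair $(R_j/(x_j),R_j/(y_j))$, whose Ext lengths have generating function $s/(1-s^2)$. For every other index take the pair $(R_j,k)$, with generating function $1$.

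Tensor all these rings and pairs over $k$ with the codimension two example. The relations of the resulting ring have degrees $he_1,\dots,he_c$. By the Künneth formula, the resulting pair satisfies
$$\sum_i\dim_k(E^i)\,s^i=\frac{s^{r-1}\big((2mn+m)+(2mn+n)s\big)}{(1-s^2)^r}.$$
So it has complexity $r$, and $p_0\ne p_1$. Its second module has dimension $r-1$, so $(*)$ holds. ∎

## 5. Complements

These remarks are not needed for Theorems A and B. They recover related results of [JST] in corrected form.

### 5.1. Pairs with homogeneous parameters

Steps 2 and 3 work for any commuting operators of bidegrees $(2,-e'_j)$, with $e'_j>0$, over which $T$ is finitely generated. If $r$ such operators suffice, then only one set $J$ has size $r$. So $\varepsilon_0=\varepsilon_1=e'_1\cdots e'_r$, and Statements 1 and 2 hold for the pair.

Whenever the induction in [JST] can be carried out, it produces $r$ such operators $\zeta_1,\dots,\zeta_r$, with $E/(\zeta_1,\dots,\zeta_r)E$ zero in high cohomological degrees. Then $T$ is finitely generated over $k[\zeta_1,\dots,\zeta_r]$ by Nakayama's lemma. So our proof covers all these pairs.

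### 5.2. The converse

Suppose $e_{\min}=e_{\max}$ and $r>\dim R/(\operatorname{ann}M+\operatorname{ann}N)$. By (1), $p_0=p_1$ if and only if $(t-1)^r\phi(t)\to0$, that is, if and only if $\dim M+\dim N-\dim R<r$. This is the corrected form of [JST, Corollary 4.4].

### 5.3. The borderline case

Put $d=\dim R$, and assume the hypotheses of [JST, Theorem 4.3(3)]:

- $r=\min\{\dim M,\dim N\}$;
- $R$ is regular in codimension $d-r$;
- if $r=d$, then $M$ or $N$ has a rank.

We show that the limit in (1) is again zero. The conclusions of Theorem A(2) follow, and so does $p_0=p_1$ when $e_{\min}=e_{\max}$.

If $r<d$, then $R$ is a normal domain by Serre's criterion. So in every case one of the two modules has dimension $r$ and the other has a rank $q$.

For $\dim L\le j$, put $g_j(L)=\lim_{t\to1}(1-t)^jH_L(t)$. A prime filtration gives
$$g_j(L)=\sum_{\mathfrak p}\operatorname{length}(L_{\mathfrak p})\,g_j(R/\mathfrak p),\tag{7}$$
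where $\mathfrak p$ runs over the homogeneous primes with $\dim R/\mathfrak p=j$. Taking $j=d$ shows that $H_L/H_R\to q$ as $t\to1$ when $L$ has rank $q$.

For $j=r$, each $R_{\mathfrak p}$ is regular of dimension $d-r$, and $E^i_{\mathfrak p}=0$ for $i>\ell$. Take a finite free resolution over $R_{\mathfrak p}$ of the module of rank $q$. Additivity, together with local duality in the second case below, gives
$$\sum_{i=0}^{\ell}(-1)^i\operatorname{length}(E^i_{\mathfrak p})=\begin{cases}q\operatorname{length}(N_{\mathfrak p})&\text{if }\dim N=r,\ \operatorname{rank}M=q,\\(-1)^{d-r}q\operatorname{length}(M_{\mathfrak p})&\text{if }\dim M=r,\ \operatorname{rank}N=q.\end{cases}$$
By (7), the sum $\sum_{i\le\ell}(-1)^ig_r(E^i)$ equals $q\,g_r(N)$ in the first case and $(-1)^{d-r}q\,g_r(M)$ in the second. In each case this is also $\lim_{t\to1}(1-t)^r\phi(t)$, by the definition of $\phi$. Hence $(t-1)^r\rho(t)\to0$. ∎

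## References

[Av] L. L. Avramov, *Infinite free resolutions*, in Six Lectures on Commutative Algebra, Progr. Math. 166, Birkhäuser, 1998, 1–118.

[ABS] L. L. Avramov, R.-O. Buchweitz and J. D. Sally, *Laurent coefficients and Ext of finite graded modules*, Math. Ann. 307 (1997); arXiv:math/9409208.

[DHM] S. P. Dutta, M. Hochster and J. E. McLaughlin, *Modules of finite projective dimension with negative intersection multiplicities*, Invent. Math. 79 (1985), 253–291.

[Ei] D. Eisenbud, *Homological algebra on a complete intersection, with an application to group representations*, Trans. Amer. Math. Soc. 260 (1980), 35–64.

[Gu] T. H. Gulliksen, *A change of ring theorem with applications to Poincaré series and intersection multiplicity*, Math. Scand. 34 (1974), 167–183.

[JST] D. A. Jorgensen, L. M. Şega and P. Thompson, *Asymptotic behavior of Ext for pairs of modules of large complexity over graded complete intersections*, arXiv:2012.10670. Numbering refers to the version dated August 10, 2022.

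[Ma] L. Ma, *Counterexamples to Peskine–Szpiro's conjectures on modules of finite projective dimension*, arXiv:2608.24018.

[MPSW] W. F. Moore, G. Piepmeyer, S. Spiroff and M. E. Walker, *The vanishing of a higher codimension analogue of Hochster's theta invariant*, Math. Z. 273 (2013); arXiv:1110.2442.
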